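\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tG}{\tilde{\mathcal{G}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bH}{\bar{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\title{\bf A short proof of the weak KAM theorem\\ for action minimizing random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
\noindent We give a short proof of Soga's weak KAM theorem for controlled random walks on a grid in $\T^d$. A maximum principle for a single time step gives the mesh-independent gradient bound, and the contraction principle gives the time-periodic solution. The only restriction on the mesh is a CFL condition. The proof also shows that the periodic solution (up to constants) and the Mather measure are unique in every dimension.
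\end{abstract}

\tableofcontents

\section{Introduction}

Soga \cite{Soga} developed a weak KAM theory in which curves are replaced by controlled random walks. We give an elementary and self-contained proof of the theorem on which that theory rests.

\subsection{Weak KAM theorem for random walk}

Let $L(x,t,\zeta)$ be a time-periodic Tonelli Lagrangian on $\T^d=\R^d/\Z^d$ satisfying (L1)--(L4) of Section 2, and let $H$ be its Hamiltonian. Fix a mesh $\delta=(h,\tau)$ and put $\lambda=\tau/h$, $B=\{\pm e_1,\ldots,\pm e_d\}$. A walker at $(x,t)$ chooses a velocity $\zeta$, pays $\tau(L(x,t-\tau,\zeta)-c\cdot\zeta)$, and jumps to $(x+h\omega,t-\tau)$, $\omega\in B$, with probability $\frac1{2d}-\frac\lambda2\omega\cdot\zeta$. Minimization of the expected cost leads to the Lax-Friedrichs type equation
\begin{equation}\label{intro}
v^{k+1}(x)=\frac1{2d}\sum_{\omega\in B}v^k(x+h\omega)-\tau H(x,k\tau,c+Dv^k(x)),
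\end{equation}
where $D$ is the central difference. Let $\varphi_\delta(\cdot;c)$ be the time-$1$ map of \eqref{intro}, and let $X_\delta$ be the set of initial data with $|Dv^0|_\infty\le r$. The weak KAM theorem \cite[Theorem 3.1]{Soga} says that, for each $c$ in a given compact set, exactly one number $\bH_\delta(c)$ makes
$$\varphi_\delta(\bar v^0;c)+\bH_\delta(c)=\bar v^0$$
solvable in $X_\delta$. It is proved there for $r$ large, $0<\lambda_0\le\lambda<\lambda_1(r)$ and $h$ small. The difficulty is that \eqref{intro} is monotone only as long as $d\lambda|H_p|_\infty\le1$. One therefore needs a bound on $Dv^k$ that is uniform both in $k$ and in the mesh.

In this paper, {\it we obtain this bound from a quantity, comparable to $\max|Dv^k|_\infty$, that cannot increase in one time step to a value above a fixed level. The weak KAM theorem then follows from Banach's fixed point theorem, for all $r\ge r_0$ and $\lambda\le\lambda_1(r)$, with no lower bound on $\lambda$ and no smallness condition on $h$.} In continuous notation, the quantity is the maximum over $x$ and $\omega$ of
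\begin{equation}\label{idea}
\omega\cdot v_x+\kappa\Big(\max_{\T^d}v-v+\int_{\T^d}v\,dx-\min_{\T^d}v\Big).
\end{equation}
When \eqref{idea} reaches a new maximum, the term $-v$ forces the Lagrangian to be bounded at that point, which bounds $v_x$ there. At the same time the term $\int v\,dx$ forces $\|v_x\|_{L^1}$ to be bounded, so the bracket is at most a small multiple of $\|v_x\|_{L^\infty}$ plus a constant. The two other terms keep the bracket non-negative.

Section 2 proves the gradient bound, and Subsection 3.1 proves the weak KAM theorem. The whole proof consists of Lemmas \ref{step} and \ref{osc}, Theorem \ref{key} and the contraction argument for Theorem \ref{main}. The remaining parts are not needed for it. They recover the discrete Mather problem, the scaling limit of the effective Hamiltonians, solutions and Mather measures, the invariance of $X_\delta$, and the autonomous case. We do not revisit the separate results of \cite{Soga} on semiconcavity, on rotation vectors, or on convergence of derivatives and sample paths.

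\subsection{Earlier proof and related literature}

The continuous weak KAM theorem is due to Lions-Papanicolaou-Varadhan \cite{LPV} and Fathi \cite{Fathi}. For $d=1$, periodic solutions of \eqref{intro} were obtained, and shown to be unique and attracting, by Nishida-Soga \cite{NS} for separable Hamiltonians and by Soga \cite{Soga16} in general. For arbitrary $d$, Soga \cite{Soga20} established the random walk representation and a gradient bound on finite time intervals. Two of our ingredients come from that paper and are reproved below: the one-step Legendre inequality \eqref{legendre}, and the idea of translating a minimizing control and estimating its cost by (L4).

To my knowledge, the only earlier proof for arbitrary $d$ is that of \cite{Soga}, whose arXiv numbering we use. It combines the finite-time theory of \cite{Soga20} with a discrete semiconcavity estimate (Theorem 2.3), an $O(\sqrt h)$ error estimate based on a law of large numbers (Theorem 2.5), and a priori compactness of Tonelli minimizers (Lemmas 2.9 and 2.10). These transfer the Lipschitz regularization of the exact equation to the grid (Theorems 2.11 and 2.12), after which Brouwer's theorem is applied. Our proof of the theorem uses none of these results and does not refer to the exact equation. It also settles two points left open in \cite{Soga}: uniqueness of $\bar v^0$ up to constants for $d\ge2$ (Subsection 3.1 there), and whether the projected Mather set is the whole grid (Subsection 3.4 there).

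Applying the maximum principle to a derivative plus a function of the solution is Bernstein's method; see Barles \cite{Barles} for viscosity solutions and Gy\"ongy-Krylov \cite{GK} for difference schemes. The route from oscillation and gradient bounds, through the strong maximum principle, to ergodic behavior is familiar for viscous equations; see Barles-Souganidis \cite{BS01} and Ley-Nguyen \cite{LN}. Our contraction step is the Doeblin argument used for Markov decision processes since White \cite{White}. Subsection 3.3 follows the methods of Crandall-Lions \cite{CL84} and Barles-Souganidis \cite{BS91}. The contribution of this paper is the function \eqref{idea} and its use on the staggered grid.

Weak KAM theorems for other discretizations are given by Su-Thieullen \cite{ST}, Davini-Ishii-Iturriaga-S\'anchez Morgado \cite{DIIS}, Averboukh \cite{Av} and Camilli-Mendico \cite{CM}. The closest of these is \cite{Av}, which treats autonomous Lagrangians with continuous-time Markov chains, where no CFL condition arises.

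\section{Gradient bound for Hamilton-Jacobi equation on grid}

We keep the hypotheses of \cite{Soga}:
\begin{enumerate}
\item[(L1)] $L\in C^2(\T^d\times\T\times\R^d;\R)$;
\item[(L2)] $L_{\zeta\zeta}>0$ everywhere;
\item[(L3)] $L(x,t,\zeta)-a|\zeta|$ is bounded below for every $a\ge0$;
\item[(L4)] $|L_{x^j}|\le\alpha(1+|L|)$ for some $\alpha>0$ and all $j$.
\end{enumerate}
Let $H(x,t,p)=\max_\zeta\{p\cdot\zeta-L(x,t,\zeta)\}$; the only maximizer is $\zeta=H_p(x,t,p)$, and then $p=L_\zeta(x,t,\zeta)$. Fix a compact set $P\subset\R^d$. Throughout, $c\in P$ and $L^{(c)}:=L-c\cdot\zeta$. Constants depend only on $d$, $L$ and $P$, unless another dependence is indicated. We write $|\cdot|_1$ and $|\cdot|_\infty$ for the usual norms of $\R^d$.

\subsection{Controlled random walk and one-step map}

Let $h=(2N)^{-1}$ and $\tau=(2K)^{-1}$ with $N,K\in\N$, and put $\lambda=\tau/h$, $t_k=k\tau$. The grid at time $t_k$ is
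$$G^k:=\{hm\in\T^d\,|\,m\in\Z^d,\ m^1+\cdots+m^d+k\mbox{ is odd}\}.$$
It has $2^{d-1}N^d$ points. The mean of a function over its grid is denoted by $\av{\cdot}$. For $u:G^k\to\R$, $x\in G^{k+1}$ and $\zeta\in\R^d$, set
\begin{align*}
&D_ju(x):=\frac{u(x+he_j)-u(x-he_j)}{2h},\qquad \|Du\|:=\max_{x,j}|D_ju(x)|,\\
&\rho_\zeta(\omega):=\frac1{2d}-\frac\lambda2\,\omega\cdot\zeta\qquad(\omega\in B),\\
&E_\zeta u(x):=\sum_{\omega\in B}\rho_\zeta(\omega)u(x+h\omega)=E_0u(x)-\tau\zeta\cdot Du(x),\\
&S_ku(x):=E_0u(x)-\tau H(x,t_k,c+Du(x)).
\end{align*}
Thus \eqref{intro} reads $v^{k+1}=S_kv^k$. For $r>0$ we put
$$\varphi_\delta(\cdot;c):=S_{2K-1}\circ\cdots\circ S_0,\qquad X_\delta:=\{u:G^0\to\R\,|\,\|Du\|\le r\}.$$

The weights $\rho_\zeta(\omega)$ sum to $1$, and they are non-negative if $|\zeta|_\infty\le(d\lambda)^{-1}$. A {\it control} assigns such a velocity $\xi(x,t_k)$ to each $k$ and $x\in G^k$. It generates the backward random walk $\gamma^{k-1}=\gamma^k+h\omega$, where $\omega$ has the law $\rho_{\xi(\gamma^k,t_k)}$. For $R>0$, let $V(R)$ be the maximum of $1$ and of $|H_p(x,t,c+p)|_\infty$ over all $x,t$, $c\in P$ and $|p|_\infty\le R$. Our CFL condition is
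\begin{equation}\label{CFL}
\lambda\le\Lambda(R):=\frac1{2dV(R)}.
\end{equation}
It implies that $\rho_\zeta\ge\frac1{4d}$ whenever $|\zeta|_\infty\le V(R)$.

\begin{Lemma}\label{step}
\begin{enumerate}
\item For every $\zeta\in\R^d$,
\begin{equation}\label{legendre}
S_ku(x)\le E_\zeta u(x)+\tau L^{(c)}(x,t_k,\zeta),
\end{equation}
with equality if and only if $\zeta=H_p(x,t_k,c+Du(x))$.
\item If \eqref{CFL} holds and $|Du(x)|_\infty,|D\tilde u(x)|_\infty\le R$, then
$$S_ku(x)-S_k\tilde u(x)=E_\zeta(u-\tilde u)(x)\quad\mbox{for some $\zeta$ with $\rho_\zeta\ge\tfrac1{4d}$}.$$
\end{enumerate}
\end{Lemma}
\begin{proof}
The claim 1 is the definition of $H$. For the claim 2, take
$\zeta=\int_0^1H_p(x,t_k,c+sDu(x)+(1-s)D\tilde u(x))\,ds$.
\end{proof}

\subsection{Oscillation on sublattice}

The operator $D$ only compares points that are congruent modulo $2h\Z^d$, and $G^k$ consists of $2^{d-1}$ congruence classes. In particular, for $d\ge2$ the equality $Du=0$ does not make $u$ constant. We therefore take the maximum and minimum in \eqref{idea} within each class:
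\begin{align*}
&u^+(x):=\max_{z\in2h\Z^d}u(x+z),\qquad u^-(x):=\min_{z\in2h\Z^d}u(x+z),\\
&U_u(x):=u^+(x)-u(x)+\av{u-u^-}.
\end{align*}
Since $Du^\pm=0$, we have $E_\zeta u^\pm=E_0u^\pm$ for all $\zeta$, and these functions are constant on each class of $G^{k+1}$.

\begin{Lemma}\label{osc}
For $u:G^k\to\R$ and $0<\ep\le1$, we have
$$0\le U_u\le d\|Du\|,\qquad U_u\le4d\ep\|Du\|+(2/\ep)^d\av{|Du|_1}.$$
\end{Lemma}
\begin{proof}
Choose $x,y$ in a common class so that $u(x)-u(y)$ is as large as possible. Then $0\le U_u\le2(u(x)-u(y))$. One can go from $y$ to $x$ with at most $N/2$ steps of length $2h=1/N$ in each coordinate direction. This gives the first estimate. Summation over all translates of this path gives $\av{|u(\cdot+x-y)-u|}\le\av{|Du|_1}$.

Let $n=\lceil\ep N\rceil$ and $Q=2h\{0,\ldots,n-1\}^d$. A translation by $q\in Q$ changes $u$ by at most $d\ep\|Du\|$. Hence
\begin{align*}
u(x)-u(y)&\le2d\ep\|Du\|+\frac1{n^d}\sum_{q\in Q}|u(x+q)-u(y+q)|\\
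&\le2d\ep\|Du\|+\frac{2^{d-1}N^d}{n^d}\av{|Du|_1},
\end{align*}
and $N/n\le1/\ep$.
\end{proof}

\subsection{Maximum principle for one-step map}

By (L3), $\frac12L-c\cdot\zeta$ is bounded below uniformly in $c\in P$, and so is $L$. Hence there is a constant $b$ such that
$$\ell:=L^{(c)}+b\ge\tfrac12(1+|L|)\quad\mbox{for all $c\in P$}.$$
Now (L4) gives $|\ell_{x^j}|\le2\alpha\ell$. With $\kappa:=e^{2\alpha}$, and since $2h\le1$, we obtain
\begin{equation}\label{shift}
\ell(x+2h\omega,t,\zeta)-\ell(x,t,\zeta)\le(e^{4\alpha h}-1)\ell(x,t,\zeta)\le2h(\kappa-1)\ell(x,t,\zeta).
\end{equation}
Taking suprema over $x,t,\zeta$ and $c\in P$, set
$$\beta:=\sup_{|\zeta|_\infty\le1}\ell,\qquad\Gamma(m):=\sup_{\ell\le m}|\ell_\zeta|_\infty,\qquad r_0:=2\Gamma(2\kappa\beta)+4\kappa\beta\big((16d\kappa)^d+4d\big).$$
These numbers are finite by (L1) and (L3). For $u:G^k\to\R$, define
$$W^\omega_u(x):=\frac{u(x+2h\omega)-u(x)}{2h},\qquad\Phi^\omega_u:=W^\omega_u+\kappa U_u,\qquad\cN(u):=\max_{x\in G^k,\,\omega\in B}\Phi^\omega_u(x).$$
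They are unchanged when a constant is added to $u$, and Lemma \ref{osc} gives
\begin{equation}\label{equiv}
\|Du\|\le\cN(u)\le(1+d\kappa)\|Du\|.
\end{equation}

\begin{Thm}\label{key}
If $\lambda\le\Lambda(R)$ and $\cN(u)\le R$, then $\cN(S_ku)\le\max\{\cN(u),r_0\}$.
\end{Thm}
\begin{proof}
Put $w:=S_ku+b\tau$, $\xi(x):=H_p(x,t_k,c+Du(x))$ and $\ell^\ast(x):=\ell(x,t_k,\xi(x))>0$. Write $Ef(x):=E_{\xi(x)}f(x)$. This is an average with weights at least $\frac1{4d}$. Apply \eqref{legendre}, first with $\zeta=\xi(x)$ and then with $\zeta^j={\rm sgn}\,D_ju(x)$:
\begin{equation}\label{basic}
w=Eu+\tau\ell^\ast,\qquad w\le E_0u+\tau(\beta-|Du|_1).
\end{equation}
It follows that $E_0u^-\le w\le E_0u^++\tau\beta$. Both bounds are constant on classes, and $E_0$ preserves the mean. Therefore
$$w^+\le Eu^++\tau\beta,\qquad\av{w^-}\ge\av{u^-},\qquad\av{w}\le\av{u}+\tau(\beta-\av{|Du|_1}).$$
Combining these with the equality in \eqref{basic}, we get
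\begin{equation}\label{U}
U_w\le EU_u+\tau(2\beta-\ell^\ast-\av{|Du|_1}).
\end{equation}
Next, apply \eqref{legendre} at the point $x+2h\omega$ with the velocity $\xi(x)$, and subtract the equality in \eqref{basic} at $x$. By \eqref{shift},
\begin{equation}\label{W}
W^\omega_w\le EW^\omega_u+\tau(\kappa-1)\ell^\ast.
\end{equation}

Let $M:=\cN(w)=\Phi^\omega_w(x)$, and suppose that $M>\cN(u)$. At this $x$, the sum of \eqref{W} and $\kappa$ times \eqref{U} reads
\begin{equation}\label{three}
\frac1\tau E(M-\Phi^\omega_u)(x)+\ell^\ast(x)+\kappa\av{|Du|_1}\le2\kappa\beta.
\end{equation}
The three terms on the left are non-negative, so each is at most $2\kappa\beta$. In the first term we keep only the neighbor $x-h\omega$. For the second we recall that $Du(x)=\ell_\zeta(x,t_k,\xi(x))$. We find
$$M\le\Phi^\omega_u(x-h\omega)+8d\kappa\beta\tau,\qquad|Du(x)|_\infty\le\Gamma(2\kappa\beta),\qquad\av{|Du|_1}\le2\beta.$$
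But $\Phi^\omega_u(x-h\omega)=\omega\cdot Du(x)+\kappa U_u(x-h\omega)$. Lemma \ref{osc} with $\ep=(8d\kappa)^{-1}$, together with $\|Du\|\le M$, now yields
$$M\le\Gamma(2\kappa\beta)+\tfrac12M+2\kappa\beta(16d\kappa)^d+8d\kappa\beta,$$
that is, $M\le r_0$.
\end{proof}

\subsection{Time-global Lax-Oleinik type formula}

For the rest of the paper we assume that
\begin{equation}\label{standing}
r\ge r_0,\qquad R:=(1+d\kappa)r,\qquad\lambda\le\lambda_1:=\Lambda(R).
\end{equation}
The next statement identifies $\varphi_\delta$ with the variational solution map of \cite{Soga}.

\begin{Cor}\label{global}
The solution of \eqref{intro} with $v^0\in X_\delta$ satisfies $\|Dv^k\|\le R$ for all $k\ge0$. For $l\ge1$ and $x\in G^l$,
$$v^l(x)=\min_\xi{\mathbb E}\Big[\sum_{k=1}^l\tau L^{(c)}(\gamma^k,t_{k-1},\xi(\gamma^k,t_k))+v^0(\gamma^0)\Big],\qquad\gamma^l=x,$$
and the minimum is attained by the control $\xi(y,t_{k+1})=H_p(y,t_k,c+Dv^k(y))$.
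\end{Cor}
\begin{proof}
By \eqref{equiv} and Theorem \ref{key}, $\cN(v^k)\le R$ for all $k$. In particular, the stated $\xi$ is a control. For any control, take expectations in \eqref{legendre} along its walk and sum over $k$. This bounds $v^l(x)$ by the expected cost, with equality for the stated control.
\end{proof}

\section{Weak KAM theorem - non-autonomous case}

\subsection{Periodic solution on grid}

We write $\osc u:=\max u-\min u$ and $\eta:=(4d)^{-2K}$. The claim 1 below is the weak KAM theorem of \cite{Soga}.

\begin{Thm}\label{main}
Assume {\rm (L1)--(L4)}, and let $r\ge r_0$. For every mesh $\delta$ with $\lambda\le\lambda_1$ and every $c\in P$, the following hold.
\begin{enumerate}
\item There is exactly one number $\bH_\delta(c)$ such that
\begin{equation}\label{fixed}
\varphi_\delta(\bar v^0;c)+\bH_\delta(c)=\bar v^0
\end{equation}
has a solution $\bar v^0\in X_\delta$.
\item This solution is unique up to an additive constant. The time-$1$-periodic function defined by $\bar v^{k+1}=S_k\bar v^k+\tau\bH_\delta(c)$ satisfies $\|D\bar v^k\|\le r_0$ for all $k$.
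\item For each solution of \eqref{intro} with $v^0\in X_\delta$, there is $a\in\R$ such that
$$|v^k+t_k\bH_\delta(c)-\bar v^k-a|\le(1-\eta)^{\lfloor t_k\rfloor}\osc(v^0-\bar v^0)\quad\mbox{for all $k\ge0$}.$$
\end{enumerate}
\end{Thm}
\begin{proof}
Write $\varphi=\varphi_\delta(\cdot;c)$ and $Y_s:=\{u:G^0\to\R\,|\,\cN(u)\le s\}$. By \eqref{equiv},
$$0\in Y_{r_0}\subset X_\delta\subset Y_R.$$
By Theorem \ref{key}, every $S_k$ preserves the bounds $\cN\le r_0$ and $\cN\le R$. So $\varphi$ maps each of the closed sets $Y_{r_0}$ and $Y_R$ into itself.

Let $u,\tilde u\in Y_R$. Using the claim 2 of Lemma \ref{step} at each step, we get $\varphi u-\varphi\tilde u=\Pi(u-\tilde u)$. Here $\Pi$ is the $2K$-step transition matrix of a walk that takes each nearest-neighbor step with probability at least $\frac1{4d}$. Any two points of $G^0$ are joined by a path of even length at most $dN$, and $dN\le2K$ because $N/K=\lambda\le\frac1{2d}$. By adding back-and-forth steps we can make the length exactly $2K$. Thus all entries of $\Pi$ are at least $\eta$. For a fixed $y\in G^0$, every value of $\Pi f$ lies between $\eta f(y)+(1-\eta)\min f$ and $\eta f(y)+(1-\eta)\max f$. Hence
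\begin{equation}\label{contraction}
\osc(\varphi u-\varphi\tilde u)\le(1-\eta)\osc(u-\tilde u).
\end{equation}

The map $\varphi$ commutes with addition of constants, and $\osc$ is a norm on functions modulo constants. By Banach's theorem, $\varphi$ has exactly one fixed point in $Y_R/\R$, and it lies in $Y_{r_0}/\R$. A representative $\bar v^0$ determines the constant $\bH_\delta(c)=\bar v^0-\varphi\bar v^0$, which does not depend on the representative. This proves the claims 1 and 2.

For the claim 3, put $Z^k=v^k+t_k\bH_\delta(c)-\bar v^k$. By Lemma \ref{step} the intervals $[\min Z^k,\max Z^k]$ are nested, and \eqref{contraction} bounds their lengths. Let $a$ be their common point.
\end{proof}

The maximizing problem for forward walks in \cite{Soga} has the equation $v^{k-1}=E_0v^k+\tau H(x,t_k,c+Dv^k)$. The function $-v^{-k}$ solves \eqref{intro} for the Lagrangian $L(x,-t,-\zeta)$ and the parameter $-c$, so this case is covered as well.

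\subsection{Mather measure}

Let $\tG_\delta:=\{(x,t_k)\in\T^d\times\T\,|\,x\in G^k\}$. A time-$1$-periodic control $\xi$ defines a Markov chain on this finite set. Let $\mathcal P_\delta$ consist of the images under $(x,t)\mapsto(x,t,\xi(x,t))$ of the stationary distributions of all these chains. For $\mu\in\mathcal P_\delta$ and $g:\tG_\delta\to\R$, stationarity means that
\begin{equation}\label{closed}
\int\{g(x,t)-E_\zeta[g(\cdot,t-\tau)](x)\}\,d\mu=0.
\end{equation}
Put $\xi^\ast(x,t_{k+1}):=H_p(x,t_k,c+D\bar v^k(x))$.

\begin{Thm}\label{mather}
We have
$$\min_{\mu\in\mathcal P_\delta}\int L^{(c)}(x,t-\tau,\zeta)\,d\mu=-\bH_\delta(c).$$
The minimizer $\mu^\ast_\delta$ is unique, and its support is the graph of $\xi^\ast$ over the whole of $\tG_\delta$.
\end{Thm}
\begin{proof}
By \eqref{legendre}, $\bar v^{k+1}(x)-E_\zeta\bar v^k(x)\le\tau\{L^{(c)}(x,t_k,\zeta)+\bH_\delta(c)\}$, with equality exactly on the graph of $\xi^\ast$. Integrate and use \eqref{closed}. The action of $\mu$ is thus at least $-\bH_\delta(c)$, with equality if and only if $\mu$ comes from a stationary distribution for $\xi^\ast$. The chain of $\xi^\ast$ takes every step with probability at least $\frac1{4d}$, so it is irreducible by the path argument above. It therefore has exactly one stationary distribution, which is positive everywhere.
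\end{proof}

In \cite{Soga} the minimization is over limits of time averages of the laws of the walks. These limits belong to $\mathcal P_\delta$, and for $\xi^\ast$ the limit is $\mu_\delta^\ast$. So Theorem \ref{mather} also holds for that class, and the Mather and Aubry sets of \cite{Soga} both equal the graph of $\xi^\ast$.

\subsection{Hyperbolic scaling limit}

To pass to the limit, we must also compare different congruence classes. For a solution of \eqref{intro}, put
$$\Delta_k:=\max\{|v^k(x+h\omega)-v^k(x+h\omega')|\,:\,x\in G^{k+1},\ \omega,\omega'\in B\}.$$

\begin{Lemma}\label{mixing}
If $\|Dv^k\|\le s$ for all $k\ge0$, then $\Delta_k\le(1-\frac1d)^k\Delta_0+C_sh$.
\end{Lemma}
\begin{proof}
Pairs $\omega'=\pm\omega$ contribute at most $2hs$. For $\omega\perp\omega'$, let $T,T'$ be the shifts by $h\omega,h\omega'$. Then
$$(T-T')(T+T^{-1}+T'+T'^{-1})=(1+T^{-1}T'^{-1})(T^2-T'^2),$$
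and the right hand side applied to $v^k$ is at most $8hs$ in absolute value. Since $E_0$ contains $2d-4$ other shifts, $|(T-T')E_0v^k|\le(1-\frac2d)\Delta_k+4hs/d$. Finally $|v^{k+1}-E_0v^k|\le C_s\tau\le C_sh$. Hence $\Delta_{k+1}\le(1-\frac1d)\Delta_k+C_sh$, and we iterate.
\end{proof}

By the comparison principle \cite{CL83}, there is at most one constant $\bH(c)$ for which
\begin{equation}\label{cell}
u_t+H(x,t,c+u_x)=\bH(c)\quad\mbox{in $\T^d\times\T$}
\end{equation}
has a Lipschitz viscosity solution. This constant is the effective Hamiltonian; its existence is also part of the proof below.

\begin{Thm}\label{limit}
\begin{enumerate}
\item Let $\delta\to0$ with $0<\lambda_0\le\lambda\le\lambda_1$, and normalize the periodic solutions $\bar v_\delta$ by $\min\bar v_\delta=0$. Along a subsequence, $\max_{\tG_\delta}|\bar v_\delta-u|\to0$ for a Lipschitz viscosity solution $u$ of \eqref{cell}.
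\item For all $\delta$ with $\lambda\le\lambda_1$, we have $\sup_{c\in P}|\bH_\delta(c)-\bH(c)|\le C\sqrt{h/\lambda}$.
\item In the limit of the claim 1, a subsequence of $\mu^\ast_\delta$ converges weakly to a Mather measure in the formulation of Ma\~n\'e \cite{Mane}. That is, the limit $\mu$ satisfies $\int(\phi_t+\zeta\cdot\phi_x)\,d\mu=0$ for all smooth $\phi$ on $\T^d\times\T$, and $\int L^{(c)}d\mu=-\bH(c)$.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $\sigma=\pm1$, let $\phi$ be smooth, and put $\phi^k=\phi(\cdot,t_k)$. Suppose that $|D\phi^k(x)|_\infty\le R$, and that $\sigma(\bar v_\delta-\phi)$ is at least as large at $(x,t_{k+1})$ as at the points $(x+h\omega,t_k)$. The claim 2 of Lemma \ref{step}, which is local, gives
\begin{equation}\label{touch}
\sigma\Big\{\frac{\phi^{k+1}(x)-E_0\phi^k(x)}\tau+H(x,t_k,c+D\phi^k(x))-\bH_\delta(c)\Big\}\le0.
\end{equation}

1. Averaging the equation over $\tG_\delta$ shows that $\bH_\delta(c)$ is a mean of the values $H(x,t_k,c+D\bar v^k_\delta)$, so $|\bH_\delta(c)|\le C$. Periodicity and Lemma \ref{mixing} give $\Delta_k\le Ch$, and hence $|\bar v_\delta^{k+1}(x)-\bar v_\delta^k(x+h\omega)|\le Ch$. Thus $\bar v_\delta$ is $C/\lambda_0$-Lipschitz on $\tG_\delta$, and it extends to $\T^d\times\T$ with the same constant. Along a subsequence, $\bar v_\delta\to u$ uniformly and $\bH_\delta(c)\to A$, where $|u_x|_\infty\le r_0$ a.e.

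If $\sigma(u-\phi)$ has a strict local maximum at a point, then $|\phi_x|_\infty\le r_0<R$ there. So \eqref{touch} holds at grid points tending to that point. The expression in braces tends to $\phi_t+H(x,t,c+\phi_x)-A$. Hence $u$ is a viscosity solution and $A=\bH(c)$.

2. Fix a solution $u$ obtained in this way. By the equation, $|u_t|\le C$ a.e., so the Lipschitz constant of $u$ does not depend on $\lambda_0$. Lift $u$ and $\bar v_\delta$ periodically, and maximize
$$\sigma(\bar v_\delta(X)-u(Y))-\frac{|X-Y|^2}{2\ep}$$
over grid points $X=(x,t_{k+1})$ and $Y\in\R^{d+1}$. At a maximum point put $(p,q):=\sigma(X-Y)/\ep$. Extremality in $Y$ gives
$$|p|_\infty\le r_0,\qquad|X-Y|\le C\ep,\qquad\sigma\{q+H(Y,c+p)-\bH(c)\}\ge0.$$
For $\phi=\sigma|\cdot-Y|^2/(2\ep)$ we have $D\phi^k(x)=p$, and \eqref{touch} becomes
$$\sigma\{q+H(x,t_k,c+p)-\bH_\delta(c)\}\le\frac{h^2+\tau^2}{2\ep\tau}\le\frac h{\lambda\ep}.$$
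Therefore $\sigma(\bH(c)-\bH_\delta(c))\le C(\ep+\tau)+h/(\lambda\ep)$. Take $\ep=\sqrt{h/\lambda}\ge\tau$ and both signs $\sigma$.

3. Since $|\xi^\ast|_\infty\le V(r_0)$, a subsequence converges weakly. Put $g=\phi/\tau$ in \eqref{closed}. The integrand is $\phi_t+\zeta\cdot\phi_x+O(h/\lambda)$, which gives the first identity. The second follows from Theorem \ref{mather} and the claim 2.
\end{proof}

\subsection{Invariance of $X_\delta$}

Our proof used the invariant sets $Y_{r_0}$ and $Y_R$, whereas \cite{Soga} uses the invariance of $X_\delta$ itself for small meshes under the hyperbolic scaling. For completeness, we show that this too follows from \eqref{U} and \eqref{W}.

\begin{Prop}
There is $r_1\ge r_0$ such that $\varphi_\delta(X_\delta;c)\subset X_\delta$ whenever $r\ge r_1$, $0<\lambda_0\le\lambda\le\lambda_1$, and $h$ is small in terms of $r$ and $\lambda_0$.
\end{Prop}
\begin{proof}
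Let $v^0\in X_\delta$. If $Dg=0$, then $S_k(u+g)=S_ku+E_0g$ and $DE_0g=0$. Hence subtracting $(v^0)^-$ from $v^0$ changes no $Dv^k$, and we may assume $\Delta_0\le dr$. We also add $bt_k$ to $v^k$, so that the running cost is $\ell$. By Corollary \ref{global}, Lemma \ref{mixing} and $K\ge(2h)^{-1}$, the function $v^k$ is $C_r$-Lipschitz on $G^k$ for $k\ge K/2$.

For such $k$, let $y$ be a minimum point of $v^k$ and let $x\in G^{k+K}$. Choose lifts with $|x-y|_\infty\le\frac12$. Under the constant control $2(x-y)$, the position after $K$ steps from $x$ has mean $y$ and variance at most $Kh^2\le h/\lambda_0$. By \eqref{basic} and \eqref{legendre},
$$v^k(y)\le v^{k+K}(x)\le v^k(y)+\beta/2+C_r\sqrt{h/\lambda_0}.$$
So $U_{v^j}\le2\osc v^j\le2\beta$ for $j\ge3K/2$, if $h$ is small.

Set $m:=88\beta(1+d\kappa)$, $r_1:=\max\{r_0,8\kappa\beta,4\Gamma(m)\}$ and $\hat\kappa:=r/(4\beta)\ge2\kappa$. For $j\ge3K/2$, let $M_j$ be the maximum of $\Psi_j^\omega:=W^\omega_{v^j}+\hat\kappa U_{v^j}$ over $x$ and $\omega$. Then $\|Dv^j\|\le M_j\le2R$, and \eqref{U}, \eqref{W} give
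$$\Psi^\omega_{j+1}\le E\Psi^\omega_j+\tau(r-\hat\kappa\ell^\ast)/2.$$
Suppose that $M_{j+1}=\Psi^\omega_{j+1}(x)>M_j-10R\tau$. Then
$$\tau^{-1}E(M_j-\Psi_j^\omega)(x)+\hat\kappa\ell^\ast(x)/2\le11R.$$
As after \eqref{three}, we obtain $\ell^\ast(x)\le m$ and $M_j\le\Gamma(m)+r/2+44dR\tau$. Hence $M_{j+1}\le M_j+\tau r/2\le r$ for small $h$. In every case, then, $M_{j+1}\le\max\{M_j-10R\tau,r\}$. Iteration over a time interval of length at least $\frac14-\tau$ gives $M_{2K}\le r$.
\end{proof}

\section{Weak KAM theorem - autonomous case}

When $L$ does not depend on $t$, uniqueness gives Proposition 4.1 and Theorem 4.2 of \cite{Soga} at once.

\begin{Thm}
If $L$ is independent of $t$, then $\bar v^{k+2}=\bar v^k$ for all $k$. For each solution of \eqref{intro} with $v^0\in X_\delta$, the functions $v^k+t_k\bH_\delta(c)$ converge to $\bar v^0+a$ along even $k$ and to $\bar v^1+a$ along odd $k$, for some $a\in\R$.
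\end{Thm}
\begin{proof}
Since $S_{k+2}=S_k$, the function $\bar v^2\in X_\delta$ also solves \eqref{fixed}. By Theorem \ref{main}, $\bar v^2=\bar v^0+a'$ for a constant $a'$. Then $\bar v^0=\bar v^{2K}=\bar v^0+Ka'$, so $a'=0$. The convergence is the claim 3 of Theorem \ref{main}.
\end{proof}

\end{document}
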